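\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\widehat{\mathcal{F}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof for Persistence-based Modes Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Henneuse's theorem that the long bars in the $H_0$-persistence diagram of a thickened histogram recover the number, the locations and the heights of the modes of a piecewise H\"older density. The estimator and the rates are unchanged. The proof is a counting argument: every long bar encloses a mode, and every mode creates a long bar. It needs no interleaving, stability theorem or deformation retraction, and it quotes only Bernstein's inequality. We also show that the printed probability bound is false in two far-tail regimes, and we prove the theorem with the corrections that these counterexamples force.
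\end{abstract}

\section{Introduction}

The modes of a density mark the places where data accumulate, and they underlie a large family of clustering methods \cite{Chacon}. The estimation of a single mode has been studied since Parzen \cite{Parzen}. When the density decays like $\|x-x_1\|^{\alpha}$ away from its mode $x_1\in\R^d$, the minimax rate is $n^{-1/(d+2\alpha)}$, and the fullest cell of a histogram attains it \cite{AQZ}.

With several modes, one must also decide which local maxima of an estimate are due to noise. Kpotufe and von Luxburg \cite{KvL} discard a branch of an empirical cluster tree if it reconnects at a slightly lower level. Dasgupta and Kpotufe \cite{DK} and Jiang and Kpotufe \cite{JK} build estimators of modes on this rule, and Chazal, Guibas, Oudot and Skraba \cite{ToMATo} express a similar rule through persistence. These works treat continuous densities.

Henneuse \cite{H} allows the density to jump, even at a mode, along a set of positive $\mu$-reach. His estimator thickens the superlevel sets of a histogram and keeps the components with a long lifetime. His main result \cite[Theorem 4.2]{H} says that it finds the exact number of modes, their locations at the rate $(\log n/n)^{1/(d+2\alpha)}$, and their heights at the rate $(\log n/n)^{\alpha/(d+2\alpha)}$.

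The proof in \cite{H}, the only one we know, first estimates the whole persistence diagram of the density. A deformation retraction from \cite{Kim} is used to reconnect nearby components of the true superlevel sets. This yields $q$-tameness and an interleaving of persistence modules, to which the algebraic stability theorem \cite{Stab} is applied. Since a diagram carries no positions, three further lemmas then locate the modes.

\subsection*{Contribution}

We prove the theorem without studying the connectivity of the true superlevel sets. The argument has two halves.
\begin{itemize}
\item \emph{Every long bar encloses a mode.} Follow each long bar down to a fixed depth below its birth. This gives disjoint components of the \emph{estimated} superlevel sets. Maximize the \emph{true} density on each of them. The density is smaller just outside the component, so each maximizer is a mode.
\item \emph{Every mode creates a long bar.} The estimate is high at the mode and low on a sphere around it, so its highest peak near the mode is long-lived. The same two inequalities give the position and the height of this peak.
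\end{itemize}
The first half takes one paragraph, and it replaces the retraction, the tameness argument, the interleaving and the stability theorem.

The statement printed in \cite{H} cannot be proved word for word, because its probability bound fails for very large values of the deviation parameter $A$ (Proposition \ref{prp:sharp}). Theorem \ref{thm:main} has the same conclusion and corrects the bound in that range. We do not reprove the separate results of \cite{H} on bottleneck distance and on minimax lower bounds.

Several ideas are borrowed. The second half is the valley argument of \cite{CD,KvL,DK,JK}; a version for persistent maxima of uniformly close functions appears in \cite{Hough}. An injection from estimated to true modes is also the form of the pruning guarantee in \cite[Theorem 2]{JK}. There, as in \cite{KvL}, it rests on showing that truly connected sets stay connected in the estimate, which is the step we avoid. Lemma \ref{lem:compare} is a pointwise form of the level set inclusions of \cite{H}. The geometric fact behind Lemma \ref{lem:cell} is \cite[Lemma 3.1]{Offsets}, which we reprove by a penalization in the manner of Ekeland \cite{Ekeland}.

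Sections \ref{sec:background} and \ref{sec:framework} fix the definitions and the model. The estimator and the results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The appendices contain a standard computation on distance functions and a remark on boundaries.

\section{Background}
\label{sec:background}

Throughout, $Q=[0,1]^d$ and $\|\cdot\|$ is the Euclidean norm.

\subsection{Generalized gradient and $\mu$-reach}

Let $K\subset\R^d$ be compact and nonempty, and let $d_K$ be the distance to $K$. For $y\notin K$, let $\Gamma_K(y)$ be the set of points of $K$ nearest to $y$, and let $\Theta_K(y)$ be the center of the smallest ball containing $\Gamma_K(y)$. The \textbf{generalized gradient} and, for $0<\mu\le 1$, the \textbf{$\mu$-reach} \cite{Reach} are
\[
\nabla_{d_K}(y)=\frac{y-\Theta_K(y)}{d_K(y)},
\qquad
\operatorname{reach}_\mu(K)=\inf\left\{d_K(y): y\notin K,\ \|\nabla_{d_K}(y)\|<\mu\right\}.
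\]
We need one standard property of this gradient \cite{Lieutier}, proved for completeness in Appendix \ref{app:slope}.

\begin{lmm}
\label{lem:slope}
If $y\notin K$ and $v=\nabla_{d_K}(y)$, then $d_K(y+tv)\ge d_K(y)+t\|v\|^2-o(t)$ as $t\downarrow0$.
\end{lmm}

\subsection{Filtration, peaks and $H_0$-persistence diagram}
\label{sec:peaks}

Consider finitely many closed cubes in $\R^d$, each carrying a real weight. Let $\hat f(z)$ be the largest weight of a cube containing $z$, or $-\infty$ if there is none. The set $\F_\lambda=\{\hat f\ge\lambda\}$ is the union of the cubes of weight at least $\lambda$. It has finitely many connected components, all compact.

A \textbf{peak} of height $b$ is a component of $\F_b$ on which $\hat f\equiv b$, that is, a component born at level $b$. It is a union of cubes of weight $b$. List the peaks by decreasing height, breaking ties arbitrarily, and call the earlier ones \textbf{older}. Any component $U$ of any $\F_\lambda$ contains a peak of height $b=\max_U\hat f$, namely the component of $\F_b$ through a maximizer. So the oldest peak in $U$ has height $\max_U\hat f$.

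A peak dies at the largest level $\lambda$ at which it shares a component of $\F_\lambda$ with an older peak, or at $-\infty$ if this never happens. The pairs (height, death level) form the \textbf{$H_0$-persistence diagram}. This is the elder rule \cite{EH}, and it is how components are attached to points of the diagram in \cite{H}. The \textbf{lifetime} of a peak is its height minus its death level. Thus, for a peak $P$ of height $b$ and $\tau>0$,
\begin{equation}
\label{eq:elder}
P\text{ has lifetime}>\tau
\iff
P\text{ is the oldest peak in its component of }\F_{b-\tau}.
\end{equation}

\section{Framework}
\label{sec:framework}

The data $X_1,\dots,X_n$ are independent, with density $f$ on $Q$. A mode is a local maximizer of $f$ in $Q$. Fix $\alpha,\mu\in(0,1]$, $0<C<L$ and $R_\mu,h_0>0$. The class $S_d(L,\alpha,\mu,R_\mu,C,h_0)$ of \cite{H} is defined by four assumptions.
\begin{itemize}
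\item \textbf{A1.} There are disjoint open subsets $M_1,\dots,M_J$ of $Q$, whose closures cover $Q$, such that $|f(x)-f(y)|\le L\|x-y\|^\alpha$ whenever $x$ and $y$ lie in the same $M_j$.
\item \textbf{A2.} For each $x\in Q$, $f(x)$ is the upper limit of $f(y)$ as $y\to x$ within $\bigcup_jM_j$.
\item \textbf{A3.} Every nonempty union of the sets $\partial M_j$ has $\mu$-reach at least $R_\mu$.
\item \textbf{A4.} If $x$ is a mode, $y\in Q$ and $\|y-x\|<h_0$, then $f(y)\le f(x)-C\|y-x\|^\alpha$.
\end{itemize}
Boundaries are taken in $\R^d$. This convention is implicit in \cite[Appendix E]{H}, and Appendix \ref{app:boundary} explains why it is needed.

Let $f_j$ be the H\"older extension of $f|_{M_j}$ to $\overline{M_j}$. Then \textbf{A2} reads
\begin{equation}
\label{eq:max}
f(x)=\max\{f_j(x): x\in\overline{M_j}\}.
\end{equation}
In particular $f$ is upper semicontinuous, so it attains its maximum on every nonempty compact subset of $Q$. Distinct modes are at distance at least $h_0$, since otherwise \textbf{A4} would make each higher than the other. We denote the modes by $x_1,\dots,x_k$, and we set $m_i=f(x_i)$ and $\delta=Ch_0^\alpha$.

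\section{Procedure description and results}
\label{sec:results}

Let $n\ge3$, and let $1/h$ be a positive integer with $h\asymp(\log n/n)^{1/(d+2\alpha)}$. Explicitly, for a fixed $\gamma\ge1$,
\begin{equation}
\label{eq:h}
\gamma^{-1}\log n\le nh^{d+2\alpha}\le\gamma\log n .
\end{equation}
Divide $Q$ into closed cubes of side $h$, called \textbf{cells}. Put $\ell=\lceil\sqrt d/\mu\rceil$. For a cell $H$, let $H^+$ be the cube of points of $\R^d$ within sup-distance $\ell h$ of $H$, and give it the weight
\[
\hat p_H=\frac{\#\{j: X_j\in H\}}{nh^d}.
\]
These weighted cubes define $\hat f$ and $\F_\lambda$ as in Section \ref{sec:peaks}. Call a peak \textbf{retained} if its lifetime exceeds $\delta/2$. The procedure of \cite{H} returns the number $\hat k$ of retained peaks, their heights $\hat m_i$, and an arbitrary point $\hat x_i$ of each.

\begin{thrm}
\label{thm:main}
There are $c_0,c_1>0$, depending only on $d,\gamma,L,\alpha,\mu,R_\mu$ and $C$, with the following property. Let $f\in S_d(L,\alpha,\mu,R_\mu,C,h_0)$, $\bar h_0=\min(h_0,\sqrt d)$ and $A\ge0$. With probability at least
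\[
1-c_0\exp\left(-c_1\min(A^2,A^{2\alpha}\log n)\right)-c_0\exp\left(-c_1(\bar h_0/h)^{2\alpha}\right),
\]
we have $\hat k=k$ and, after relabeling the retained peaks,
\[
\|\hat x_i-x_i\|\le Ah
\quad\text{and}\quad
|\hat m_i-m_i|\le Ah^\alpha
\qquad\text{for all } 1\le i\le k .
\]
For the assertions on $\hat k$ and the $\hat m_i$ alone, $\min(A^2,A^{2\alpha}\log n)$ can be replaced by $A^2$.
\end{thrm}

The statement in \cite{H} also assumes $h_0\ge2(\sqrt d+\ell)h$, and it measures locations in the smaller sup norm. Its probability bound differs from ours in two places.
\begin{itemize}
\item It has $A^2$ in place of $\min(A^2,A^{2\alpha}\log n)$. The two agree if $A^{1-\alpha}\le\sqrt{\log n}$. This covers every $A$ when $\alpha=1$, and every fixed $A$ for large $n$ when $\alpha<1$.
\item It has $h_0$ in place of $\bar h_0$. This matters only if $h_0$ exceeds the diameter of $Q$ and $A>(\sqrt d/h)^\alpha$.
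\end{itemize}
Both changes are necessary.

\begin{prpstn}
\label{prp:sharp}
Let $d=1$ and $f(x)=1+\frac{1}{2(1+\alpha)}-\frac12x^\alpha$. This density belongs to $S_1(1,\alpha,1,\frac12,\frac12,h_0)$ for every $h_0>0$, and its only mode is $0$.
\begin{itemize}
\item[(i)] There is $A_0=A_0(\alpha,\gamma)\ge1$ such that, if $A_0\le A\le 1/h-3$, some retained peak lies in $(Ah,\infty)$ with probability at least $\frac14\exp(-32\gamma A^{2\alpha}\log n)$.
\item[(ii)] Some retained peak has height $1/h$ with probability at least $(h/2)^n$.
\end{itemize}
\end{prpstn}

For $\alpha<1$, take $h_0=1$ and $A=h^{-1/2}$ in (i). The conclusion of the theorem then fails with probability at least $\frac14\exp(-32\gamma h^{-\alpha}\log n)$. For large $n$ this exceeds the printed bound, which is $O(\exp(-ch^{-2\alpha}))$ for some $c>0$. Part (i) also shows that the exponent $A^{2\alpha}\log n$ has the right order. The slip in \cite{H} occurs at the event $E_3$, where the $1/\alpha$-th power of a sub-Gaussian variable is given a sub-Gaussian tail. As written, that step yields the exponent $A^{2\alpha}$, which Theorem \ref{thm:main} improves.

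For the second change, take $A=h^{-1-\alpha}/2$ and let $h_0\to\infty$. For $h<1/3$, part (ii) shows that the conclusion fails with probability at least $\exp(-n\log(2/h))$. Since $n\log(2/h)=o(A^2)$ by \eqref{eq:h}, no bound of the form $c_0\exp(-c_1A^2)$ can hold.

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Let $p_H=h^{-d}\int_Hf$ be the mean of $f$ on the cell $H$, and let $r=(2\ell+1)\sqrt d\,h$ be the diameter of $H^+$. The sample enters the argument only through
\[
\eta=\max_H|\hat p_H-p_H|
\qquad\text{and}\qquad
\eps=\eta+Lr^\alpha .
\]
We use freely that $(s+t)^\alpha\le s^\alpha+t^\alpha$ for $s,t\ge0$.

\subsubsection{Ingredient 1: comparing $\hat f$ with $f$}

\begin{lmm}
\label{lem:cell}
Let $1/h$ be any positive integer with $\sqrt d\,h\le R_\mu$. For every $x\in Q$ there is a cell $H$ such that $x\in H^+$ and $f(y)\ge f(x)-L\|x-y\|^\alpha$ for all $y\in H$.
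\end{lmm}

\begin{proof}
Fix a piece $M=M_j$. Put $K=\partial M$ and $\rho=\sqrt d\,h$, and let $W$ be the union of the cells contained in $\overline M$. By \eqref{eq:max}, it suffices to show that every $x\in\overline M$ is within distance $\rho/\mu\le\ell h$ of $W$. The interior of $M$ is dense in $\overline M$, so we may assume $d_K(x)>0$.

Take $0<\nu<\mu$, and let $y$ maximize
\[
\varphi(y)=\min(d_K(y),\rho)-\nu\|y-x\|
\]
over $\overline M$. Since $\varphi(y)\ge\varphi(x)>0$, the point $y$ is interior to $M$ and $\|y-x\|<\rho/\nu$. If $d_K(y)<\rho$, then $v=\nabla_{d_K}(y)$ has norm at least $\mu$ by \textbf{A3}, and Lemma \ref{lem:slope} gives
\[
\varphi(y+tv)\ge\varphi(y)+t\|v\|(\|v\|-\nu)-o(t)>\varphi(y)
\]
for small $t>0$, which is impossible. Hence $d_K(y)\ge\rho$, and the closed ball of radius $\rho$ about $y$ lies in $\overline M$. This ball contains any cell through $y$, so $y\in W$. Now let $\nu\uparrow\mu$.
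\end{proof}

Apply the lemma with the mesh $1/\lceil\sqrt d/R_\mu\rceil$ and use $\int_Hf\le1$. This gives the uniform bound
\begin{equation}
\label{eq:kappa}
f\le\kappa:=\lceil\sqrt d/R_\mu\rceil^d+Ld^{\alpha/2}.
\end{equation}

\begin{lmm}
\label{lem:compare}
Suppose that $\sqrt d\,h\le R_\mu$.
\begin{itemize}
\item[(a)] We have $\hat f\ge f-\eps$ on $Q$.
\item[(b)] A peak of height $b$ contains a point $y\in Q$ with $f(y)\ge b-\eps$.
\item[(c)] If $z\in\R^d$ and $\|z-x_i\|\le h_0-r$, then $\hat f(z)\le m_i+\eps-C\|z-x_i\|^\alpha$.
\end{itemize}
\end{lmm}

\begin{proof}
For (a), the cell given by Lemma \ref{lem:cell} satisfies $\hat f(x)\ge\hat p_H\ge p_H-\eta\ge f(x)-\eps$.

Every cell $H$ contains a point $y_H$ with $f(y_H)\ge p_H\ge\hat p_H-\eta$. This gives (b).

For (c), we may assume that $\hat f(z)=\hat p_H$ for a cell $H$ with $z\in H^+$, since otherwise $\hat f(z)=-\infty$. Then $\|y_H-z\|<r$, so \textbf{A4} applies to $y_H$ and
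\[
\hat f(z)\le f(y_H)+\eta\le m_i+\eta-C\|y_H-x_i\|^\alpha\le m_i+\eta+Cr^\alpha-C\|z-x_i\|^\alpha .
\]
Finally, $\eta+Cr^\alpha\le\eps$ because $C<L$.
\end{proof}

\subsubsection{Ingredient 2: matching peaks and modes}

\begin{lmm}
\label{lem:match}
If $\sqrt d\,h\le R_\mu$ and $6\eps<\delta$, then $\hat k=k$ and, after relabeling,
\[
|\hat m_i-m_i|\le\eps
\quad\text{and}\quad
C\|\hat x_i-x_i\|^\alpha\le2\eps
\qquad\text{for all } 1\le i\le k .
\]
\end{lmm}

\begin{proof}
Put $\tau=\delta/2$, so that $2\eps\le\tau<\delta-3\eps$. For a peak $P$ of height $b$, let $V_P$ be the component of $\F_{b-\tau}$ containing $P$. By \eqref{eq:elder}, $P$ is retained exactly when it is the oldest peak in $V_P$.

\medskip\noindent
\emph{There are at most $k$ retained peaks.} The sets $V_P$ of the retained peaks are disjoint. Indeed, if $P'$ is older than $P$, then $V_{P'}$ is a connected subset of $\F_{b-\tau}$. If it met $V_P$, we would have $P'\subset V_P$, and $P$ would not be retained.

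It remains to find a mode in each $V_P$. Let $x$ maximize $f$ on $V_P\cap Q$, so that $f(x)\ge b-\eps$ by Lemma \ref{lem:compare}(b). The other components of $\F_{b-\tau}$ are at positive distance from $x$. Hence a point $z\in Q$ close to $x$ lies either in $V_P$, where $f(z)\le f(x)$, or outside $\F_{b-\tau}$, where (a) gives
\[
f(z)\le\hat f(z)+\eps<b-\tau+\eps\le b-\eps\le f(x).
\]
So $x$ is a mode, and $\hat k\le k$.

\medskip\noindent
\emph{Each mode has its own retained peak.} Fix $i$ and put $\lambda=m_i-\eps-\tau$. By (a), $x_i$ belongs to a component $U$ of $\F_\lambda$. Since $Cr^\alpha\le\eps<\delta$, we have $r<h_0$. On the sphere $\|z-x_i\|=h_0-r$, (c) gives
\[
\hat f(z)\le m_i+\eps-C(h_0^\alpha-r^\alpha)\le m_i+2\eps-\delta<\lambda .
\]
So the connected set $U$ stays inside this sphere, and (c) holds throughout $U$.

Let $P_i$ be the oldest peak in $U$. Its height satisfies $b_i\ge\hat f(x_i)\ge m_i-\eps$. Thus $b_i-\tau\ge\lambda$, so $V_{P_i}\subset U$ and $P_i$ is retained. For every $z\in P_i$,
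\[
m_i-\eps\le b_i=\hat f(z)\le m_i+\eps-C\|z-x_i\|^\alpha ,
\]
which gives $|b_i-m_i|\le\eps$ and $C\|z-x_i\|^\alpha\le2\eps$. If $P_i=P_j$, then $C\|x_i-x_j\|^\alpha\le4\eps<Ch_0^\alpha$, so $i=j$. The peaks $P_1,\dots,P_k$ are therefore distinct, and by the first part they are all the retained peaks.
\end{proof}

\subsubsection{Ingredient 3: concentration of $\eps$}

Bernstein's inequality \cite[Chapter 2]{BLM} states that a binomial variable $Z$ with mean at most $w$ satisfies $\Prob(|Z-\mathbb EZ|\ge u)\le2\exp(-u^2/(2w+2u/3))$ for all $u>0$. By \eqref{eq:h}, the number of cells is $h^{-d}\le\gamma n$. So, for any density bounded by $\kappa$ and any $s>0$, a union bound gives
\begin{equation}
\label{eq:bernstein}
\Prob(\eta\ge s)\le2\gamma n\exp\left(-\frac{nh^ds^2}{2\kappa+s}\right).
\end{equation}

\begin{lmm}
\label{lem:noise}
There are $a,c>0$, depending only on $d,\gamma,L,\alpha,\mu$ and $R_\mu$, such that
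\[
\Prob\left(\eps\ge\left(a+t/\sqrt{\log n}\right)h^\alpha\right)\le2\gamma e^{-ct^2}
\qquad\text{for all } 0\le t\le(\sqrt d/h)^\alpha .
\]
\end{lmm}

\begin{proof}
With $\kappa$ from \eqref{eq:kappa}, set $1/c=\gamma(2\kappa+a_0+\sqrt d)$, where $a_0>0$ is large enough that $ca_0^2\ge1$. The number $s=(a_0+t/\sqrt{\log n})h^\alpha$ is at most $a_0+\sqrt d$, so \eqref{eq:h} yields
\[
\frac{nh^ds^2}{2\kappa+s}\ge c\,(a_0^2\log n+t^2)\ge\log n+ct^2 .
\]
Apply \eqref{eq:bernstein} and take $a=a_0+L((2\ell+1)\sqrt d)^\alpha$.
\end{proof}

\subsubsection{Assembling the ingredients}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\theta=\min(1,C)/13$ and
\[
T=\min\left(A,\ A^\alpha\sqrt{\log n},\ (\bar h_0/h)^\alpha\right),
\qquad
T_0=\max\left(1,\ (a/\theta)^{1/\alpha},\ (d/R_\mu)^\alpha\right).
\]
Let $c_1=c\theta^2$ and $c_0=\max(2\gamma,e^{c_1T_0^2})$. It suffices to show that the conclusion fails with probability at most $c_0e^{-c_1T^2}$. This is trivial if $T<T_0$, so assume $T\ge T_0$. Then $T\ge1$, $a\le\theta T^\alpha$ and $\sqrt d\,h\le R_\mu$.

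By Lemma \ref{lem:noise} with $t=\theta T$, outside an event of probability at most $c_0e^{-c_1T^2}$,
\begin{equation}
\label{eq:good}
\eps\le\theta\left(T^\alpha+T/\sqrt{\log n}\right)h^\alpha\le2\theta Th^\alpha .
\end{equation}
Then $6\eps\le12\theta h_0^\alpha<\delta$, so Lemma \ref{lem:match} gives $\hat k=k$ and $|\hat m_i-m_i|\le\eps\le Ah^\alpha$. So far the middle term in the definition of $T$ has not been used, and omitting it proves the last sentence of the theorem. With that term, the first inequality in \eqref{eq:good} gives $\eps\le2\theta(Ah)^\alpha$. Hence $\|\hat x_i-x_i\|^\alpha\le2\eps/C\le(Ah)^\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{prp:sharp}}

\begin{proof}
The assumptions hold with the single piece $[0,1]$, whose boundary $\{0,1\}$ has reach $1/2$. Note that $1/2\le f\le3/2$ and $\ell=1$. If a cell $H$ has a strictly larger count than all the others, then $H^+$ is the oldest peak, and it is retained. For (ii), observe that the whole sample falls in $(0,h)$ with probability at least $(h/2)^n$.

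For (i) we use a standard change of measure. Let $H=[jh,(j+1)h]$ with $j=\lfloor A\rfloor+2$, so that $H\subset[0,\min(1,4Ah)]$ and $H^+\subset(Ah,\infty)$. Let $E$ be the event that $H$ has the strictly largest count. Put
\[
s=(Ah)^\alpha\le1,\qquad w=4sh\le1,\qquad g=(1-w)f+4s\,\mathbf 1_H .
\]
Then $g$ is a density bounded by $6$. Since $f\ge\max f-2s$ on $H$, the mean of $g$ on $H$ exceeds its mean on any other cell by at least $2s$. Applying \eqref{eq:bernstein} to a sample from $g$, we get
\[
\Prob_g(E^c)\le2\gamma\, n^{1-A^{2\alpha}/(13\gamma)}\le\tfrac12
\]
once $A_0$ is large enough. Moreover,
\[
\int_0^1\frac{g^2}{f}=1+w^2\left(h^{-2}\int_H\frac1f-1\right)\le1+32s^2h .
\]
The Cauchy--Schwarz inequality and \eqref{eq:h} now give
\[
\tfrac14\le\Prob_g(E)^2\le\Prob_f(E)\,(1+32s^2h)^n\le\Prob_f(E)\exp\left(32\gamma A^{2\alpha}\log n\right).\qedhere
\]
\end{proof}

\section{Discussion}

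Estimating a persistence diagram requires knowing the levels at which true components merge. Estimating the modes does not, and this is why the proof can be short. Assumption \textbf{A3} is used only in Lemma \ref{lem:cell}, and only for one piece at a time. The conditions on unions of boundaries, which \cite{H} uses to build paths between pieces, can therefore be dropped from the theorem.

The proof of Lemma \ref{lem:match} also works for any threshold $\tau$ with $2\eps\le\tau<\delta-3\eps$. The procedure thus needs a threshold between the noise level and the prominence, rather than the exact value of $\delta$.

\appendix

\section{Proof of Lemma \ref{lem:slope}}
\label{app:slope}

\begin{proof}
Write $D=d_K(y)$ and $\Gamma=\Gamma_K(y)$, and let $q$ be the projection of $y$ onto the convex hull of $\Gamma$. For $p\in\Gamma$ we have $\langle p-q,y-q\rangle\le0$, and therefore
\[
\|p-q\|^2\le\sigma^2:=D^2-\|y-q\|^2
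\qquad\text{and}\qquad
\langle y-p,y-q\rangle\ge\|y-q\|^2 .
\]
Write $q=\sum_jw_jp_j$ as a convex combination of points of $\Gamma$. For every $z\in\R^d$,
\[
\sum_jw_j\|p_j-z\|^2=\sum_jw_j\|p_j-q\|^2+\|z-q\|^2 ,
\]
and the choice $z=y$ shows that the sum on the right equals $\sigma^2$. So a ball centered at $z\ne q$ that contains $\Gamma$ has squared radius larger than $\sigma^2$. Hence $\Theta_K(y)=q$, $v=(y-q)/D$, and $\langle y-p,v\rangle\ge D\|v\|^2$ for all $p\in\Gamma$.

Now let $p(t)$ be a point of $K$ nearest to $y+tv$. As $t\downarrow0$, all limit points of $p(t)$ lie in $\Gamma$. Thus
\[
d_K(y+tv)^2\ge D^2+2t\langle y-p(t),v\rangle\ge D^2+2tD\|v\|^2-o(t),
\]
and taking square roots finishes the proof.
\end{proof}

\section{Complement on Assumption A3}
\label{app:boundary}

If boundaries were taken relative to $Q$, a piece could be an arbitrarily thin layer along a face, and no estimator could satisfy the theorem. To see this, take $f$ from Proposition \ref{prp:sharp} and $f_s=f-s+\mathbf 1_{[0,s]}$ with $0<s<1/2$. This density satisfies \textbf{A1}, \textbf{A2} and \textbf{A4} with the same constants as $f$. The relative boundary of each of its two pieces is $\{s\}$, which has infinite reach. The maxima of $f_s$ and $f$ differ by $1-s$, yet the laws of the two samples are within $ns$ in total variation, and $s$ can be arbitrarily small.

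In \cite{H}, densities that are $(L,\alpha)$-H\"older on all of $Q$ are regarded as satisfying \textbf{A3} for every $\mu$ and $R_\mu$. Our proof covers them as well, because Lemma \ref{lem:cell} then holds with any cell containing $x$.

\end{document}
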